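\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\NI}{\noindent}
\newcommand{\vsp}{\vskip 1em}
\newcommand{\cla}{\mathcal A}
\newcommand{\clb}{\mathcal B}
\newcommand{\clh}{\mathcal H}
\newcommand{\clm}{\mathcal M}
\newcommand{\cln}{\mathcal N}
\newcommand{\IT}{\mathbb T}
\newcommand{\eop}{\hfill\vrule height6pt width6pt depth0pt}
\begin{document}

\centerline{\large\bf Kolmogorov's property and purity without Markov dilation}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\bigskip

Let $\psi$ be a state on a $C^*$-algebra, invariant under a semigroup of injective endomorphisms in discrete or continuous time. Mohari proved that the support projections of the inductive limit state decrease to a projection of rank one if and only if the Markov semigroup on the support corner of $\psi$ has Kolmogorov's property, and that the inductive limit state is then pure. His proof goes through the minimal weak Markov dilation of that semigroup. We obtain both directions of the equivalence, and purity, from a one-line identity between vectors, with no dilation. We also give a separate short argument for purity that uses only the positive functionals dominated by $\psi$.

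\section{Introduction:}

Let $\IT$ be $\mathbb Z$ or $\mathbb R$, let $(\lambda_t:t\in\IT_+)$ be a semigroup of injective endomorphisms of a $C^*$-algebra $\clb_0$, and let $\psi$ be an invariant state. The semigroup extends to a group of automorphisms of the inductive limit $\clb$, and $\psi$ extends to an invariant state $\psi_{-\infty}$. On the other hand, compressing $\lambda_t$ by the support projection of $\psi$ gives a Markov semigroup $(\tau_t)$ on a von Neumann algebra $\cla_0$, with an invariant normal state $\phi_0$. This semigroup has {\it Kolmogorov's property} if
\begin{equation}\label{K}
\lim_{t\to\infty}\phi_0(\tau_t(x)\tau_t(y))=\phi_0(x)\phi_0(y)\qquad(x,y\in\cla_0).
\end{equation}
In the GNS representation of $\psi_{-\infty}$, the supports of the state in the von Neumann algebras generated by $\lambda_t(\clb_0)$ decrease to a projection $Q$ as $t\to-\infty$. The main result of Mohari's paper [Mo2, Theorem 4.2 and Corollary 4.3] is that $Q$ has rank one if and only if (\ref{K}) holds, and that $\psi_{-\infty}$ is pure in that case.

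\vsp
The proof in [Mo2] rests on four steps.

\NI (a) The minimal stationary weak Markov process of a Markov semigroup is constructed from a positive definite kernel on finitely supported paths [AM, Mo1].

\NI (b) A formula for its multi-time correlations shows that its filtration has trivial tail exactly when the semigroup has Kolmogorov's property [Mo1, Theorem 3.9].

\NI (c) A second semigroup and a process are defined in the GNS space of $\psi_{-\infty}$. On its cyclic subspace, this process is identified with the one in (a) by uniqueness of the minimal dilation.

\NI (d) The conclusion is carried from that subspace to the whole space, and from the second semigroup to $(\tau_t)$.

\NI The sequel [Mo3] gives a necessary and sufficient condition for purity, again by way of the dilation. We know of no earlier proof that avoids it.

\vsp
In section 2 we prove the theorem without these steps. The unitary group that implements $(\lambda_t)$ turns the two-point function in (\ref{K}) into a matrix coefficient of the support projection at time $-t$. So (\ref{K}) is a statement about $Q$ on the GNS space of $\psi$, and this determines $Q$ because $Q$ commutes with the group. Complete positivity, multi-time correlations and modular theory play no part, and we assume neither separability nor continuity in $t$.

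\vsp
The projection $Q$, the deduction of purity from its having rank one, and the relation (\ref{supp}) below are taken from [Mo2], and we prove what we use. Formula (\ref{cov}) is the counterpart for support projections of the formula in step (b), which is written out in [Mo3, section 2]. The identity (\ref{key}) behind it is akin to the description of the residual parts of a unitary dilation in [SF, chapter II]. Our contribution is the observation that this identity can be read off from the definition of $\tau_t$ and is enough for the whole theorem.

\vsp
The last two sections are complements. In [Mo2] it is taken for granted that $\lambda_t$ extends normally in the GNS representation of $\psi$. Section 3 shows that $(\tau_t)$ exists even when this fails, so that the theorem applies to every system $(\clb_0,\lambda_t,\psi)$. Section 4 gives the second proof of purity and the application to quantum spin chains.

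\section{Support projections and purity:}

Inner products are linear in the second variable, and $[S]$ denotes both the closed span of a set $S$ of vectors and the projection onto it. The {\it support} of a unit vector $\Omega$ in a von Neumann algebra $\cln$ is the smallest projection in $\cln$ that fixes $\Omega$; it equals $[\cln'\Omega]$. We use von Neumann's density theorem and the fact that a state is pure if and only if its GNS representation has trivial commutant [BR]. We take $\clb_0$ and the $\lambda_t$ to be unital. Otherwise one adjoins a new unit, which changes none of the Hilbert spaces, commutants or projections below.

\vsp
The inductive limit $\clb$ contains $\clb_0$, and the subalgebras $\clb_t=\lambda_t(\clb_0)$, $t\in\IT$, increase as $t\to-\infty$ and have dense union. Let $(\clh,\pi,\Omega)$ be the GNS triple of $\psi_{-\infty}$, and define a unitary group by $U_t\pi(a)\Omega=\pi(\lambda_t(a))\Omega$. The support of $\Omega$ in $\pi(\clb_t)''$ is
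$$F_t=[\pi(\clb_t)'\Omega]=U_tF_0U_t^*.$$
As $t\to-\infty$ these projections decrease strongly to a projection $Q\ge E$, where $E=|\Omega\rangle\langle\Omega|$. Since $U_sF_tU_s^*=F_{s+t}$ and $U_s\Omega=\Omega$, both $Q$ and $E$ commute with every $U_s$.

\vsp
We realize the GNS representation $\pi_0$ of $\psi$ by restricting $\pi(\clb_0)$ to $\clh_0=[\pi(\clb_0)\Omega]$. On this space we put
$$\clm=\pi_0(\clb_0)'',\qquad P=[\clm'\Omega],\qquad \cla_0=P\clm P,\qquad \phi_0(x)=\langle\Omega,x\Omega\rangle.$$
For $t\ge0$, the Markov map $\tau_t$ is the normal positive map on $\cla_0$ determined by
\begin{equation}\label{tau}
\tau_t(P\pi_0(b)P)=P\pi_0(\lambda_t(b))P\qquad(b\in\clb_0).
\end{equation}
When $\lambda_t$ extends normally to $\clm$, this is the map $x\mapsto P\lambda_t(x)P$ of [Mo2]. Indeed, by invariance of the state the projection $\lambda_t(P)$ fixes $\Omega$, so $\lambda_t(P)\ge P$, which gives (\ref{tau}). For the general case see Proposition 3.1.

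\vsp
\NI {\bf THEOREM 2.1:} $Q=|\Omega\rangle\langle\Omega|$ if and only if $(\cla_0,\tau_t,\phi_0)$ has Kolmogorov's property (\ref{K}).

\vsp
\NI {\bf PROOF:} The projection $G$ onto $\clh_0$ lies in $\pi(\clb_0)'$, so it commutes with $F_0$. Compression to $\clh_0$ maps $\pi(\clb_0)'$ onto $\clm'$, since an element of $\clm'$ can be extended by zero. Hence $F_0G=[G\pi(\clb_0)'\Omega]=[\clm'\Omega]$, that is,
\begin{equation}\label{supp}
F_0|_{\clh_0}=P.
\end{equation}
For $X=\pi_0(b)$ and $t\ge0$, relations (\ref{tau}) and (\ref{supp}) give
\begin{equation}\label{key}
\tau_t(PXP)\Omega=F_0U_tX\Omega=U_tF_{-t}X\Omega.
\end{equation}
By normality and density this holds for all $X\in\clm$. Let $X,Y\in\clm$, $x=PXP$ and $y=PYP$. Taking inner products in (\ref{key}) we get
\begin{equation}\label{cov}
\phi_0(\tau_t(x^*)\tau_t(y))-\phi_0(x^*)\phi_0(y)=\langle X\Omega,(F_{-t}-E)Y\Omega\rangle.
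\end{equation}
As $t\to\infty$ the right side tends to $\langle X\Omega,(Q-E)Y\Omega\rangle$. Thus (\ref{K}) holds if and only if the projection $Q-E$ vanishes on $\clh_0$. This projection commutes with every $U_s$, and the spaces $U_s\clh_0=[\pi(\clb_s)\Omega]$ have dense union in $\clh$. So it vanishes on $\clh_0$ if and only if it is zero. \eop

\vsp
\NI {\bf COROLLARY 2.2:} If $(\cla_0,\tau_t,\phi_0)$ has Kolmogorov's property, then $\psi_{-\infty}$ is pure.

\vsp
\NI {\bf PROOF:} Let $Z\in\pi(\clb)'$. Every $F_t$ fixes $Z\Omega$, so $Z\Omega=QZ\Omega=c\,\Omega$ for a scalar $c$. Since $\Omega$ is cyclic for $\pi(\clb)$, we get $Z=cI$. \eop

\section{The Markov semigroup on the corner:}

A normal extension of $\lambda_t$ to $\clm$ need not exist. For example, let $\clb_0$ consist of the operators $cI+k$ on $\ell^2(\mathbb Z_+)$ with $k$ compact, and let $\psi$ be the vector state of $e_0$, so that $\pi_0$ is the identity representation. Let $V$ be the isometry with $Ve_0=e_0$ and $Ve_n=e_{n+1}$ for $n\ge1$. Then $\lambda(cI+k)=cI+VkV^*$ is a unital injective endomorphism that preserves $\psi$. But if finite rank projections $p_n$ increase to $I$, then $\lambda(p_n)$ increases to $VV^*\ne I$.

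The maps $\tau_t$ exist nevertheless. We obtain them by transporting the maps called $\eta_t$ in [Mo2].

\vsp
\NI {\bf PROPOSITION 3.1:} For each $t\ge0$ there is a unique normal map $\tau_t$ on $\cla_0$ satisfying (\ref{tau}). These maps form a semigroup of unital completely positive maps that preserve $\phi_0$.

\vsp
\NI {\bf PROOF:} Put $\cln=\pi(\clb_0)''$. Restriction to $\clh_0$ is a normal $*$-homomorphism $r$ of $\cln$ onto $\clm$. We have $r(F_0)=P$ by (\ref{supp}), whose proof did not involve $\tau_t$. If $X\in F_0\cln F_0$ and $r(X)=0$, then $X\Omega=0$, so $X$ vanishes on $\cln'\Omega$ and $X=XF_0=0$. Thus $r$ restricts to an isomorphism of the von Neumann algebra $F_0\cln F_0$ onto $\cla_0$. As $U_t\cln U_t^*\subseteq\cln$ for $t\ge0$, the formula
$$\tau_t(r(X))=r(F_0U_tXU_t^*F_0)\qquad(X\in F_0\cln F_0)$$
defines a normal completely positive map. For $X=F_0\pi(b)F_0$ we have $U_tXU_t^*=F_t\pi(\lambda_t(b))F_t$, and $F_t\ge F_0$ gives (\ref{tau}). The other assertions follow from (\ref{tau}), since $P\pi_0(\clb_0)P$ is weak$^*$ dense in $\cla_0$. \eop

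\section{Dominated functionals and spin chains:}

Purity can also be tested without $Q$ and without representing $\clb$. We need two standard facts [BR, Theorem 2.3.19]. A state is pure if and only if every positive functional it dominates is a multiple of it. Also, every functional $\rho$ on $\clb_0$ with $0\le\rho\le\psi$ has the form $\rho(b)=\langle T\Omega,\pi_0(b)\Omega\rangle$ with $T\in\clm'$ and $0\le T\le I$. For $b\in\clb_0$ and $t\ge0$ we set
$$\delta_t(b)=\sup\{|\rho(\lambda_t(b))|:0\le\rho\le\psi\}.$$
Part (b) below is an elementary counterpart of the purity criteria in [Mo3, Theorems 2.4 and 3.2], which are expressed through $(\tau_t)$ or its KMS adjoint.

\vsp
\NI {\bf THEOREM 4.1:} The following hold:

\NI (a) $\delta_t(b)^2\le\phi_0(\tau_t(x^*)\tau_t(x))$, where $x=P\pi_0(b)P$;

\NI (b) $\psi_{-\infty}$ is pure if and only if $\delta_t(b)\to0$ as $t\to\infty$ for every $b\in\clb_0$ with $\psi(b)=0$.

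\NI In particular, Kolmogorov's property implies purity.

\vsp
\NI {\bf PROOF:} For $\rho$ and $T$ as above we have $PT\Omega=T\Omega$, so $\rho(\lambda_t(b))=\langle T\Omega,\tau_t(x)\Omega\rangle$. The Cauchy--Schwarz inequality gives (a).

Assume the limit condition in (b), and let $0\le\rho\le\psi_{-\infty}$ on $\clb$. Every translate of $\rho$ restricts to a functional on $\clb_0$ dominated by $\psi$. Hence for $s\ge0$ and $b\in\clb_0$ with $\psi(b)=0$,
$$|\rho(\lambda_{-s}(b))|=|(\rho\circ\lambda_{-s-t})(\lambda_t(b))|\le\delta_t(b)\to0.$$
So $\rho=\rho(1)\psi_{-\infty}$ on each $\clb_{-s}$, hence on $\clb$, and $\psi_{-\infty}$ is pure.

If the condition fails, there are $b\in\clb_0$ with $\psi(b)=0$, a number $\varepsilon>0$, times $t_n\to\infty$ and functionals $0\le\rho_n\le\psi$ such that $|\rho_n(\lambda_{t_n}(b))|\ge\varepsilon$. For $a\in\bigcup_s\clb_s$, the numbers $\rho_n(\lambda_{t_n}(a))$ are defined for large $n$ and bounded by $\|a\|$. Let $\rho(a)$ be their limit along a fixed free ultrafilter. Then $\rho$ extends by continuity to a functional on $\clb$ with $0\le\rho\le\psi_{-\infty}$ and $\rho(b)\ne0=\psi_{-\infty}(b)$. Thus $\psi_{-\infty}$ is not pure.

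Finally, under (\ref{K}) the right side of (a) tends to $|\psi(b)|^2$, so (b) gives purity. \eop

\vsp
Now let $\omega$ be a translation invariant state on $\otimes_{\mathbb Z}M_d$. Take $\clb_0=\otimes_{\mathbb N}M_d$ with the one-sided shift $\lambda$, and let $\psi$ be the restriction of $\omega$. Then $\clb=\otimes_{\mathbb Z}M_d$ and $\psi_{-\infty}=\omega$, and we obtain the following form of the spin chain criterion of [Mo2, section 5].

\vsp
\NI {\bf COROLLARY 4.2:} If $\|P\pi_0(\lambda^n(b))\Omega\|\to0$ for every local $b\in\clb_0$ with $\omega(b)=0$, then $\omega$ is pure. This hypothesis holds under Kolmogorov's property.

\vsp
\NI {\bf PROOF:} The square of this norm is $\phi_0(\tau_n(x^*)\tau_n(x))$ with $x=P\pi_0(b)P$, which gives the second assertion. For the first, Theorem 4.1(a) gives $\delta_n(b)\to0$ for local $b\in\ker\psi$. These elements are dense in $\ker\psi$, and the seminorms $\delta_n$ are bounded by the norm, so Theorem 4.1(b) applies. \eop

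\vsp
We claim no converse to Corollary 2.2. Mohari gives an example of a pure translation invariant state without Kolmogorov's property in [Mo4, appendix]. The converse for lattice symmetric states mentioned in [Mo2] is not part of Theorem 4.2 or Corollary 4.3 of that paper, and we do not treat it.

\bigskip
\centerline{\bf REFERENCES}

\begin{itemize}
\item[{[AM]}] Accardi, L., Mohari, A.: Time reflected Markov processes, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999), 397--425.

\item[{[BR]}] Bratteli, O., Robinson, D.W.: Operator Algebras and Quantum Statistical Mechanics 1, second edition, Springer, 1987.

\item[{[Mo1]}] Mohari, A.: Markov shift in non-commutative probability, J. Funct. Anal. 199 (2003), 189--209.

\item[{[Mo2]}] Mohari, A.: Pure inductive limit state and Kolmogorov's property, arXiv:0704.1987.

\item[{[Mo3]}] Mohari, A.: Pure inductive limit state and Kolmogorov's property-II, arXiv:1101.5961.

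\item[{[Mo4]}] Mohari, A.: Isomorphism theorem for Kolmogorov states of $\otimes_{n\in\mathbb Z}M_d^{(n)}(\mathbb C)$, arXiv:1309.7606.

\item[{[SF]}] Sz.-Nagy, B., Foia\c{s}, C.: Harmonic Analysis of Operators on Hilbert Space, North-Holland and Akad\'emiai Kiad\'o, 1970.
\end{itemize}

\end{document}
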